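\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\del}{\partial}

\begin{document}

\title[Quantization of Lagrangian fiber bundles: a short proof]
{A short proof of strict deformation quantization for Lagrangian fiber bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamashita quantized the functions on a prequantized proper Lagrangian fiber bundle by operators on its Bohr--Sommerfeld Hilbert spaces, and showed that the result is a strict deformation quantization.
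We give a short proof of this theorem, including the product formula with remainder $O(k^{-2})$.
It rests on one linear estimate: over an action-angle chart, the quantization map of level $k$ differs from Weyl quantization by $O(k^{-2})$ in operator norm.
The convergence of the norms is then deduced from the product formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper, we give a short and self-contained proof of the main theorem of Yamashita \cite{Y}, on the quantization of Lagrangian fiber bundles.

\subsection{Deformation quantizations and real polarizations}
We begin with the version of Rieffel's notion \cite{R} that is used in \cite{Y}.

\begin{defn}\label{def_strict}
Let $(X,\omega)$ be a symplectic manifold and let $\mathcal{H}_1,\mathcal{H}_2,\dots$ be Hilbert spaces.
Linear maps $Q^k\colon C_c^\infty(X)\to\mathbb{B}(\mathcal{H}_k)$ with $Q^k(\bar f)=Q^k(f)^*$ form a {\it strict deformation quantization} if, for $f,g\in C_c^\infty(X)$ and $k\to\infty$,
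\begin{enumerate}
\item $\|Q^k(f)\|\to\|f\|_{C^0}$,
\item $\|[Q^k(f),Q^k(g)]+\frac{\ii}{k}Q^k(\{f,g\})\|=O(k^{-2})$.
\end{enumerate}
\end{defn}

One would like the spaces $\mathcal{H}_k$ to come from geometric quantization.
On compact K\"ahler manifolds, Berezin--Toeplitz operators achieve this, by a theorem of Bordemann, Meinrenken and Schlichenmaier \cite{BMS}.
For the real polarization of a proper Lagrangian fiber bundle $\mu\colon X\to B$, Yamashita defined maps $\phi^k$ and proved the product formula
\begin{align}\label{eq_intro}
\phi^k(f)\phi^k(g)=\phi^k(fg)-\frac{\ii}{2k}\phi^k(\{f,g\})+O(k^{-2})
\end{align}
in operator norm \cite[Theorem 3.33]{Y}.
This is the main step in showing that the $\phi^k$ form a strict deformation quantization \cite[Theorem 3.34]{Y}, a result applied to lattice index theory in \cite{Y2}.

The proof of \eqref{eq_intro} in \cite[subsection 6.2]{Y} estimates the matrix entries of the remainder.
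These are convolution sums, so the phases of parallel transport, the changes of chart, the truncation errors and the number of lattice points have to be controlled together.
Condition (1) receives a separate argument in \cite[subsection 6.1]{Y}, which localizes an eigenvector by the pigeonhole principle.
It is written for the flat model, and the general case is left to the reader.

We know of no other proof in this generality, but there are related results for special manifolds.
Leung and Yau \cite{LY1,LY2} obtain product expansions for differently ordered operators on symplectic tori and toric manifolds.
Van Nuland and Stienstra \cite{NS} study Weyl quantization on $T^*T^n$, where they prove condition (1) for another class of symbols by dividing the lattice into boxes.

\subsection{A motivation for the proof --- One Fourier mode at a time}
Our idea is to remove the geometry before multiplying any operators.
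Consider a single mode $a(x)e^{\ii m\cdot\theta}$ supported in an action-angle chart.
Its Weyl quantization is a weighted shift by $m/k$.
If $|m|/k$ is small, its image under $\phi^k$ is the same shift up to a phase of size $O(|m|^3/k^2)$.
If $|m|/k$ is not small, then $|m|^3/k^2$ is bounded below, and a crude bound on the two operators gives an error of the same form.
Summing over $m$, we find that $\phi^k$ is locally Weyl quantization modulo $O(k^{-2})$.
Products then need to be computed only in the flat model, where \eqref{eq_intro} is Taylor's formula in one variable.
No series is truncated and no lattice points are counted.

This comparison (Proposition \ref{prop_compare}) replaces the first of the two arguments of \cite{Y} described above.
The second is not needed either, since condition (1) follows from \eqref{eq_intro} in a few lines.
For that we use two classical devices, H\"ormander's square root trick \cite[Section 2.2]{H} and testing on localized states.

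We keep three ideas from \cite{Y}: the decomposition into weighted shifts (Lemma 3.2 there), Taylor expansion in the model (Proposition 3.12 there), and the cubic vanishing of the phase (Lemma 3.25 there).
What we need of them is proved below.
The only theorem we quote is the classical one on action-angle coordinates.

\subsection{Outline of the paper}
Section \ref{sec_prelim} recalls the setting and the definition of $\phi^k$.
Section \ref{sec_proof} contains the whole proof.
We treat the flat model in subsection \ref{subsec_model}, prove \eqref{eq_intro} in subsection \ref{subsec_general} (Theorem \ref{thm_main}), and verify Definition \ref{def_strict} in subsection \ref{subsec_norm} (Theorem \ref{thm_strict}).

\subsection{Notations}
\begin{itemize}
\item The torus $T^n=(\R/2\pi\Z)^n$ carries the probability measure $d'\theta=(2\pi)^{-n}d\theta$. For $m\in\Z^n$ we put $e_m=e^{\ii m\cdot\theta}$.
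\item We expand $f\in C_c^\infty(\R^n\times T^n)$ as $f=\sum_m f_m(x)e_m$. By integration by parts, $\|f_m\|_{C^2}$ decays faster than any power of $|m|$.
\item $X_S$ stands for $\mu^{-1}(S)$. Functions on $B$ are also viewed as functions on $X$.
\item Inner products are antilinear in the first variable. For operators, $O(k^{-j})$ refers to the operator norm.
\item A {\it weighted shift} is a matrix, in an orthonormal basis, with at most one nonzero entry in each row and each column. Its columns are orthogonal, so its norm is the supremum of the absolute values of its entries.
\end{itemize}

\section{Preliminaries}\label{sec_prelim}
Throughout, $(X^{2n},\omega)$ is a symplectic manifold, not necessarily compact, and $\mu\colon X\to B$ is a fiber bundle with compact connected Lagrangian fibers.
We fix a hermitian line bundle $L$ on $X$ with a unitary connection $\nabla$ of curvature $-\ii\omega$.

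\begin{fact}[\cite{A,D}]\label{fact_AL}
Over a contractible open set $U\subset B$ there are {\em action-angle coordinates}: a diffeomorphism $(\mu,\theta)\colon X_U\to U\times T^n$ and a local diffeomorphism $x\colon U\to\R^n$ such that $\omega=\sum_j dx_j\wedge d\theta_j$.
Over a connected open set, two such systems satisfy
\begin{align}\label{eq_change}
x'=Mx+x_0,\qquad \theta'={}^t\!M^{-1}\theta+\alpha,
\end{align}
where $M\in GL_n(\Z)$ and $x_0\in\R^n$ are constant and $\alpha$ is a smooth $T^n$-valued function on the base.
\end{fact}

In particular $B$ is an affine manifold.
As in \cite{Y}, the Poisson bracket is $\{f,g\}=\del_xf\cdot\del_\theta g-\del_\theta f\cdot\del_xg$.

On $X_U$, the bundle $L$ differs from $(\underline{\C},d-\ii\,x\cdot d\theta)$ by a flat unitary line bundle.
The latter is determined by its holonomy on $\pi_1(X_U)=\Z^n$, so it is isomorphic to $(\underline{\C},d-\ii\,\xi\cdot d\theta)$ for a constant $\xi\in\R^n$.
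After translating $x$ we therefore have
\begin{align}\label{eq_gauge}
(L,\nabla)|_{X_U}\simeq(\underline{\C},\,d-\ii\,x\cdot d\theta).
\end{align}

Let $E_k$ be the tensor product of $L^k$ with the bundle of vertical half-densities, where the latter has the flat connection making $\sqrt{d'\theta}$ parallel in each chart.
Let $B_k$ be the set of {\it Bohr--Sommerfeld points}, that is, of those $b\in B$ for which $E_k|_{X_b}$ has a nonzero parallel section.
These sections span a line $H^0(X_b;E_k)$, which we give the $L^2$ inner product.
The quantum Hilbert space is
\begin{align*}
\mathcal{H}_k=\bigoplus_{b\in B_k}H^0(X_b;E_k).
\end{align*}
We write $\psi_b$ for a unit vector in the summand at $b$, and $\mathcal{H}_k|_S$ for the sum over $B_k\cap S$.

The construction of \cite{Y} depends on two choices.
\begin{enumerate}
\item[(H)] A smooth complement $H$ to $\ker d\mu$ in $TX$, invariant under translations of $\theta$ in every action-angle chart.
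\item[(U)] A locally finite open covering $\mathcal{U}$ of $B$ whose members, and their pairwise intersections, are affinely isomorphic to convex open subsets of $\R^n$.
\end{enumerate}
For each $U\in\mathcal{U}$ we fix action-angle coordinates and a trivialization \eqref{eq_gauge}.
The map $x$ differs from the embedding in (U) by an affine automorphism of $\R^n$, so it identifies $U$ with a convex open set.
In this chart $B_k\cap U=k^{-1}\Z^n\cap U$, and we take
\begin{align}\label{eq_basis}
\psi_c=e^{\ii k\,c\cdot\theta}\sqrt{d'\theta}.
\end{align}
The distribution $H$ is given by $d\theta=A(x)\,dx$ for a smooth real $n\times n$ matrix $A$ on $U$.

Points $b,c\in B$ are {\it close} if some member of $\mathcal{U}$ contains both.
They are then joined by an affine segment in that member, and by (U) the segment does not depend on the member.
Let $z$ be its midpoint.
Parallel transport in $E_k$ along the $H$-horizontal lifts of the segment carries $\psi_b$ and $\psi_c$ to sections $P_z\psi_b$ and $P_z\psi_c$ over $X_z$.

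\begin{defn}[{\cite[Definition 3.22]{Y}}]\label{def_phi}
For $f\in C_c^\infty(X)$, let $\phi^k(f)=\phi^k_{H,\mathcal{U}}(f)$ be the matrix with entries
\begin{align}\label{eq_phi}
\langle\psi_b,\phi^k(f)\psi_c\rangle=\int_{X_z}f\,\langle P_z\psi_b,P_z\psi_c\rangle
\end{align}
when $b,c\in B_k$ are close with midpoint $z$, and with all other entries zero.
\end{defn}

This is the pairing of \cite{Y}, evaluated on the middle fiber.
The formula is linear in $f$, and the matrix $\phi^k(\bar f)$ is the adjoint of $\phi^k(f)$.
Boundedness will come out of the proof.

\begin{rem}
In \cite{Y} the members of $\mathcal{U}$ are also assumed to be relatively compact, and it is remarked that this is inessential.
We do not use that assumption.
\end{rem}

\section{The proof}\label{sec_proof}

\subsection{The model case --- Weyl quantization}\label{subsec_model}
Let $\{\delta_c\}$ be the standard basis of $\ell^2(k^{-1}\Z^n)$.
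For a bounded function $a$ on $\R^n$, for $m\in\Z^n$ and for $f\in C_c^\infty(\R^n\times T^n)$, put
\begin{align*}
S_m(a)\delta_c=a\Bigl(c+\frac{m}{2k}\Bigr)\delta_{c+m/k},\qquad
W^k(f)=\sum_{m\in\Z^n}S_m(f_m).
\end{align*}
Each $S_m(a)$ is a weighted shift, so $\|W^k(f)\|\le\sum_m\|f_m\|_{C^0}$ for all $k$.

\begin{prop}\label{prop_model}
For $f,g\in C_c^\infty(\R^n\times T^n)$,
\begin{align*}
W^k(f)W^k(g)=W^k(fg)-\frac{\ii}{2k}W^k(\{f,g\})+O(k^{-2}).
\end{align*}
\end{prop}

\begin{proof}
For $m,l\in\Z^n$ and $t\in\R$, let $u_{m,l}(t)$ be the function $x\mapsto f_m(x+tl)\,g_l(x-tm)$.
With primes denoting derivatives in $t$, the definitions give
\begin{gather*}
S_m(f_m)S_l(g_l)=S_{m+l}\bigl(u_{m,l}(\tfrac1{2k})\bigr),\\
fg=\sum_{m,l}u_{m,l}(0)\,e_{m+l},\qquad
-\ii\{f,g\}=\sum_{m,l}u_{m,l}'(0)\,e_{m+l}.
\end{gather*}
Thus the remainder is
$\sum_{m,l}S_{m+l}\bigl(u_{m,l}(\tfrac1{2k})-u_{m,l}(0)-\tfrac1{2k}u'_{m,l}(0)\bigr)$.
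By Taylor's formula its norm is at most
\begin{align*}
\frac1{8k^2}\sum_{m,l}\sup_t\|u''_{m,l}(t)\|_{C^0}
\le\frac{C}{k^2}\sum_{m,l}(|m|+|l|)^2\|f_m\|_{C^2}\|g_l\|_{C^2},
\end{align*}
where $C$ depends only on $n$. The last sum is finite.
\end{proof}

\subsection{The general case}\label{subsec_general}
First we compute the entries \eqref{eq_phi} in a chart.

\begin{lem}\label{lem_entry}
Let $U\in\mathcal{U}$, and write two points of $B_k\cap U$ as $z\pm v$, where $v=m/2k$ and $m\in\Z^n$. Then
\begin{gather*}
\langle\psi_{z+v},\phi^k(f)\psi_{z-v}\rangle=e^{\ii k\tau(z,v)}f_m(z),\\
\tau(z,v):=\int_0^1(1-t)\,v\cdot\bigl(A(z-tv)-A(z+tv)\bigr)v\,dt,
\end{gather*}
where $f_m(z)$ is the $m$-th Fourier coefficient of $f|_{X_z}$ in this chart.
\end{lem}

\begin{proof}
Let $c=z+w$ with $w=\pm v$.
Formula \eqref{eq_basis} defines a section $s_c$ of $E_k$ on all of $X_U$, and $\nabla s_c=\ii k\,(c-x)\cdot d\theta\otimes s_c$ by \eqref{eq_gauge}.
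On a horizontal lift of the path $t\mapsto z+tw$ we have $c-x=(1-t)w$ and $\dot\theta=A(z+tw)w$.
Transport from $t=1$ to $t=0$ therefore gives
\begin{align*}
P_z\psi_c=\exp\Bigl(\ii k\int_0^1(1-t)\,w\cdot A(z+tw)w\,dt\Bigr)\,s_c|_{X_z}.
\end{align*}
Insert this in \eqref{eq_phi} for both signs, and use $\langle s_{z+v},s_{z-v}\rangle=e_{-m}\,d'\theta$.
\end{proof}

In particular, the diagonal entry of $\phi^k(f)$ at $b$ is the mean of $f$ over $X_b$.
Also, for $\chi\in C_c^\infty(B)$ the matrix $\phi^k(\chi)$ is diagonal with entries $\chi(b)$.

Next we compare $\phi^k$ with $W^k$ over a given $U\in\mathcal{U}$.
Identify $\psi_c$ with $\delta_c$ for $c\in B_k\cap U$.
Then $\mathcal{H}_k$ and $\ell^2(k^{-1}\Z^n)$ are both closed subspaces of $\mathcal{H}_k|_{B\setminus U}\oplus\ell^2(k^{-1}\Z^n)$.
We extend operators on either subspace by zero, which respects products and norms.

\begin{prop}\label{prop_compare}
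For $U\in\mathcal{U}$ and $f\in C_c^\infty(X_U)$, the operators $\phi^k(f)$ are bounded, and
\begin{align*}
\phi^k(f)=W^k(f)+O(k^{-2}).
\end{align*}
\end{prop}

\begin{proof}
Let $K=\mu(\operatorname{supp}f)$, and let $N<\infty$ be the number of members of $\mathcal{U}$ that meet $K$.
Choose $\epsilon>0$ so that the closed $\epsilon$-neighborhood $K_\epsilon$ of $K$ in $\R^n$ lies in $U$.
Fix $m\in\Z^n$, and put $a=f_m$ and $v=m/2k$.
We claim that
\begin{align}\label{eq_mode}
\|\phi^k(ae_m)-S_m(a)\|\le Ck|v|^3\|a\|_{C^0}=\frac{C|m|^3}{8k^2}\|f_m\|_{C^0},
\end{align}
with $C$ independent of $m$ and $k$.
The proposition follows by summing over $m$.
Indeed, $\sum_m\phi^k(f_me_m)$ then converges in norm, and it has the entries \eqref{eq_phi} because the Fourier series of $f$ converges uniformly.

Suppose the $(b,c)$ entry of $\phi^k(ae_m)$ is nonzero, and take $V\in\mathcal{U}$ containing $b$ and $c$.
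Their midpoint $z$ lies in $K$, so there are at most $N$ possibilities for $V$.
Since $U\cap V$ is connected, the coordinates $(x',\theta')$ of $V$ are given on it by \eqref{eq_change} with a single matrix $M_V$.
On $X_z$, the function $e_m$ is thus a constant of modulus one times $e^{\ii(M_Vm)\cdot\theta'}$.
By Lemma \ref{lem_entry} in the chart $V$, the entry has modulus $|a(z)|$, and
\begin{align}\label{eq_selection}
x'(b)-x'(c)=M_Vm/k=2M_Vv.
\end{align}

{\it The case $|v|>\epsilon$.}
For a given $V$, equation \eqref{eq_selection} determines each of $b,c\in V$ from the other.
Assigning each nonzero entry to one such $V$, we write $\phi^k(ae_m)$ as a sum of at most $N$ weighted shifts of norm at most $\|a\|_{C^0}$.
The left side of \eqref{eq_mode} is therefore at most $(N+1)\|a\|_{C^0}$.
As $k|v|^3>\epsilon^3$, the claim holds with $C=(N+1)\epsilon^{-3}$.

{\it The case $|v|\le\epsilon$.}
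Parametrize the segment from $c$ to $b$ by $[-1,1]$.
By \eqref{eq_selection}, its velocity at $z$ is $v$ in the coordinates of $U$.
An affine path is determined by its position and velocity at one time, so the segment is the path $t\mapsto z+tv$ in $K_\epsilon\subset U$.
Hence the nonzero entries of $\phi^k(ae_m)$, like those of $S_m(a)$, are at pairs $(z+v,z-v)$ of points of $B_k\cap U$ with $z\in K$.
By Lemma \ref{lem_entry} in the chart $U$, the difference of the two operators is a weighted shift with entries $(e^{\ii k\tau(z,v)}-1)a(z)$.
The mean value theorem gives $|\tau(z,v)|\le|v|^3\sup_{K_\epsilon}\|dA\|$, so the claim holds with $C=\sup_{K_\epsilon}\|dA\|$.
\end{proof}

A partition of unity on $B$ splits any $f\in C_c^\infty(X)$ into finitely many functions to which Proposition \ref{prop_compare} applies.
So $\phi^k(f)$ is bounded, uniformly in $k$.
We can now prove the main theorem.

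\begin{thm}[{\cite[Theorem 3.33]{Y}}]\label{thm_main}
Let $H$ and $\mathcal{U}$ satisfy {\rm(H)} and {\rm(U)}, and let $\phi^k=\phi^k_{H,\mathcal{U}}$.
For all $f,g\in C_c^\infty(X)$,
\begin{align*}
\Bigl\|\phi^k(f)\phi^k(g)-\phi^k(fg)+\frac{\ii}{2k}\phi^k(\{f,g\})\Bigr\|=O(k^{-2}).
\end{align*}
\end{thm}

\begin{proof}
If $f$ and $g$ are supported over the same member of $\mathcal{U}$, we replace $\phi^k$ by $W^k$ in each term using Proposition \ref{prop_compare}, and conclude by Proposition \ref{prop_model}.

In general, by bilinearity we may assume that $f$ and $g$ are supported over compact sets $K\subset U$ and $K'\subset U'$ respectively, with $U,U'\in\mathcal{U}$.
Take $\rho\in C_c^\infty(U)$ equal to $1$ near $K$.
The first case covers the pair $(f,\rho g)$, so after replacing $g$ by $(1-\rho)g$ we may assume $K\cap K'=\emptyset$.
Then $fg=\{f,g\}=0$.
Choose $\chi\in C_c^\infty(U)$ and $\chi'\in C_c^\infty(U')$ with disjoint supports, equal to $1$ near $K$ and $K'$ respectively.
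The first case, applied to $(f,\chi)$ and to $(\chi',g)$, gives
\begin{align*}
\phi^k(f)=\phi^k(f)\phi^k(\chi)+O(k^{-2}),\qquad
\phi^k(g)=\phi^k(\chi')\phi^k(g)+O(k^{-2}).
\end{align*}
The diagonal operators $\phi^k(\chi)$ and $\phi^k(\chi')$ have product zero.
Hence $\phi^k(f)\phi^k(g)=O(k^{-2})$, as required.
\end{proof}

\subsection{The convergence of norms}\label{subsec_norm}
For the remaining statement we use only Theorem \ref{thm_main} and the diagonal entries of $\phi^k$.

\begin{thm}[{\cite[Theorem 3.34]{Y}}]\label{thm_strict}
For any $H$ and $\mathcal{U}$ satisfying {\rm(H)} and {\rm(U)}, the maps $\phi^k_{H,\mathcal{U}}$ form a strict deformation quantization of $(X,\omega)$.
\end{thm}

\begin{proof}
Antisymmetrizing Theorem \ref{thm_main} in $f$ and $g$ gives condition (2) of Definition \ref{def_strict}.
We prove condition (1) for $f\neq0$.

Let $\lambda>\|f\|_{C^0}$.
The real function $h=\lambda-\sqrt{\lambda^2-|f|^2}$ belongs to $C_c^\infty(X)$ and satisfies $|f|^2-2\lambda h+h^2=0$.
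By Theorem \ref{thm_main},
\begin{align*}
\phi^k(f)^*\phi^k(f)+\bigl(\lambda-\phi^k(h)\bigr)^2=\lambda^2+O(k^{-1}).
\end{align*}
Both operators on the left are positive, so $\limsup_k\|\phi^k(f)\|\le\lambda$.

Now let $0<\lambda<\|f\|_{C^0}$.
Choose $g\in C_c^\infty(X)$ supported in $\{|f|>\lambda\}$ and $b\in B$ such that $\int_{X_b}|g|^2d'\theta=1$.
In a chart $B_k$ is the lattice $k^{-1}\Z^n$, so there are points $b_k\in B_k$, for large $k$, that tend to $b$.
For any $u\in C_c^\infty(X)$, Theorem \ref{thm_main} and the formula for diagonal entries give
\begin{align*}
\|\phi^k(u)\psi_{b_k}\|^2=\langle\psi_{b_k},\phi^k(|u|^2)\psi_{b_k}\rangle+O(k^{-1})
\longrightarrow\int_{X_b}|u|^2d'\theta.
\end{align*}
Put $\eta_k=\phi^k(g)\psi_{b_k}$. Taking $u=g$ and $u=fg$, we get $\|\eta_k\|\to1$ and
\begin{align*}
\|\phi^k(f)\eta_k\|=\|\phi^k(fg)\psi_{b_k}\|+O(k^{-1})
\longrightarrow\Bigl(\int_{X_b}|fg|^2d'\theta\Bigr)^{1/2}\ge\lambda.
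\end{align*}
Thus $\liminf_k\|\phi^k(f)\|\ge\lambda$.
Letting $\lambda$ tend to $\|f\|_{C^0}$ in the two bounds completes the proof.
\end{proof}

\end{document}
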